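\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Rf}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Conjugacy invariance of secondary classes]{Chern--Simons Forms and the Conjugacy Invariance of Secondary Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction and Preliminaries}

Let $M$ be a closed $C^\infty$ manifold with a $C^\infty$ foliation $\Ff$ of codimension $q$, and let $Q=TM/T\Ff$ be the normal bundle. We write $\Ii$ for the ideal of differential forms which restrict to zero on the leaves, so that $\Ii^{q+1}=0$. The curvature $F$ of a Bott connection $\nabla$ on $Q$ has entries in $\Ii$. Hence the components of the Chern form
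\begin{equation}\label{e:chern}
c(\nabla)=\det(I+F)=1+c_1+\dots+c_q
\end{equation}
satisfy $c_j\in\Ii^j$; factors of $2\pi$ are omitted throughout. For odd $j$, comparison with a metric connection gives a Chern--Simons form $h_j$ with $dh_j=c_j$. If $Q$ is framed, comparison with the flat connection gives such a form for every $j$. Assign weight $j$ to $c_j$ and set
\[
W_q=\Lambda(h_1,\dots,h_q)\otimes\Rf[c_1,\dots,c_q]/(\text{weight}>q),\qquad dh_j=c_j .
\]
Let $WO_q$ be the subalgebra in which only the $h_j$ with $j$ odd occur. One obtains in this way the characteristic homomorphism \cite{B,BH}
\[
\Delta_{\Ff}:H^*(WO_q)\longrightarrow H^*(M;\Rf),
\]
which in the framed case is defined on $H^*(W_q)$. Its image is spanned by Pontryagin classes and by the secondary classes of the \emph{monomial cocycles}
\begin{equation}\label{e:monomial}
z=h_Ic_J=h_{i_1}\cdots h_{i_a}\,c_{j_1}\cdots c_{j_b},\qquad i_1<\dots<i_a,\quad |J|\le q<i_1+|J|,
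\end{equation}
where $|J|=j_1+\dots+j_b$. The Godbillon--Vey class is that of $h_1c_1^q$. The monomial cocycles with $|J|=q$ are called \emph{residual} \cite{HH}.

The construction uses two derivatives of the holonomy. It is an old question whether the resulting classes are nevertheless preserved by conjugacies of lower regularity; see \cite{Gh} for the case $q=1$. Homotopy theory gives no help even for $C^1$ conjugacies, since Tsuboi \cite{T} showed that the classifying space of framed $C^1$ foliations is weakly contractible.

Most of what is known concerns the Godbillon--Vey class. Its invariance under $C^1$ conjugacies was proved by Raby \cite{R} in codimension one and by Asuke \cite{A} in higher codimension. For $q=1$, Hurder and Katok \cite{HK} weakened the hypothesis to absolute continuity. They also extended the invariant to foliations of class $C^{1+\alpha}$ with $\alpha>1/2$. In codimension $q$ their method of extension requires $\alpha>q/(q+1)$. This is the only approach known to us which reaches the other secondary classes, and the regularity it asks for tends to $C^2$ as $q$ grows.

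\vskip 2mm

Here we prove that all the secondary classes are invariant at a regularity below $C^{3/2}$, in every codimension. We also prove $C^1$ invariance for new infinite families of classes, and for all classes of a transversely conformal foliation.

By a \emph{$C^1$ conjugacy} $f:(M,\Ff)\to(M',\Ff')$ between $C^\infty$ foliations we mean a $C^1$ diffeomorphism taking leaves to leaves. In the framed case we require that $Df$ carry the framing of $Q$ to one homotopic to the pull-back of the framing of $Q'$. We say that $f$ \emph{preserves} a cocycle $z$ if $f^*\Delta_{\Ff'}[z]=\Delta_{\Ff}[z]$. All statements below apply to $WO_q$ and, in the framed case, to $W_q$.

Fix a finite cover of $M$ by foliation charts $U_a$, each mapped by $f$ into a foliation chart of $\Ff'$, and a subordinate partition of unity $\phi_a$. In $U_a$ the conjugacy induces a map of transversals, whose Jacobian matrix $u^a(x)$ is a continuous function of the transverse coordinate $x\in\Rf^q$. With $K_a=x(\supp\phi_a)$, put
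\begin{equation}\label{e:modulus}
\omega_m(\e)=\max_a\,\sup_{|\xi|\le\e}\|u^a(\cdot+\xi)-u^a\|_{L^m(K_a)} .
\end{equation}
For a monomial cocycle \eqref{e:monomial} define
\[
k(z)=\max(i_1,j_1,\dots,j_b),\qquad \s(z)=i_1+|J|-q-1 .
\]
Then $0\le\s(z)\le k(z)-1$.

\begin{thm}\label{t:1}
Let $f$ be a $C^1$ conjugacy between $C^\infty$ foliations of codimension $q$. If
\begin{equation}\label{e:all}
\liminf_{\e\to0+}\ \e^{-(q-1)}\,\omega_{2q-1}(\e)^{2q-1}=0,
\end{equation}
then $f^*\Delta_{\Ff'}=\Delta_{\Ff}$. A given monomial cocycle $z$, with $k=k(z)$ and $\s=\s(z)$, is preserved as soon as
\begin{equation}\label{e:one}
\liminf_{\e\to0+}\ \e^{-(k-1-\s)}\,\omega_{2k-1}(\e)^{2k-1}=0 .
\end{equation}
\end{thm}

For $q=1$ condition \eqref{e:all} holds automatically, and one recovers Raby's theorem.

\begin{cor}\label{c:1}
All secondary classes are preserved by conjugacies of class $C^{1+\alpha}$ with
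\[
\alpha>\frac{q-1}{2q-1},
\]
and hence by $C^{3/2}$ conjugacies in every codimension. For $q\ge2$ they are also preserved by $C^1$ conjugacies of Sobolev class $W^{2,q-1}$. A residual cocycle $h_Ic_J$ in which no entry of $J$ exceeds $i_1$ is preserved by every $C^1$ conjugacy.
\end{cor}

The last statement covers, for example, all the classes $h_Ic_1^q$, the classes $h_ic_i^{\,q/i}$ for $i$ dividing $q$, and all the classes $h_qc_J$ with $|J|=q$.

For the remaining residual classes, which include the generalized Godbillon--Vey classes $h_1c_J$, there is an integrability condition which does not depend on $q$.

\begin{thm}\label{t:2}
If $\liminf_{\e\to0+}\e^{-1}\omega_2(\e)^2=0$, then $f$ preserves every residual cocycle. This applies to each $C^1$ conjugacy whose transverse derivative is locally of bounded variation, or lies locally in the Sobolev space $H^{1/2}$.
\end{thm}

The regularity of the conjugacy can be traded for a condition on the foliation. For a metric $g$ on $Q$ consider the linear maps
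\begin{equation}\label{e:rank}
T_p\Ff\longrightarrow S^2Q_p^*,\qquad X\longmapsto\nabla_Xg .
\end{equation}
Let $\rho(\Ff)$ be the least integer such that, for some smooth $g$, all these maps have rank at most $\rho(\Ff)$. One always has $\rho(\Ff)\le q(q+1)/2$. If $\Ff$ is transversely conformal then $\rho(\Ff)\le1$.

We state the result also for foliated vector bundles of any rank $N$ over $\Ff$ \cite{KT}. Their secondary classes are defined as above, with generators $h_j,c_j$ for $j\le N$, the truncation still being at weight $q$.

\begin{thm}\label{t:3}
A monomial cocycle $z$ with $2\s(z)+1\ge\rho(\Ff)$ is preserved by every $C^1$ conjugacy from $\Ff$ to a $C^\infty$ foliation. It is also preserved by every continuous, leafwise parallel isomorphism of smooth foliated vector bundles over $\Ff$, respecting the homotopy classes of the framings in the framed case. If $\rho(\Ff)\le1$, both statements hold for all cocycles.
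\end{thm}

\begin{cor}
Over a transversely conformal foliation, and in particular over any foliation of codimension one, the secondary classes of a smooth foliated vector bundle depend only on its continuous isomorphism class as a foliated bundle.
\end{cor}

For $q=1$ and the normal bundle this is again Raby's theorem; the corollary is its extension to non-abelian structure groups.

\vskip 2mm

\noindent{\bf Remarks.}\newline
\noindent{\rm[1]} These results do not settle $C^1$ invariance in general. In codimension two, $h_1c_1^2$, $h_1h_2c_1^2$ and $h_2c_2$ are $C^1$ invariants by Corollary~\ref{c:1}. For the other two generators, $h_1c_2$ and $h_1h_2c_2$, we obtain invariance under $C^{1+\alpha}$ conjugacies for $\alpha>1/3$. We do not know whether that exponent can be lowered.

\vskip 1mm

\noindent{\rm[2]} The method is to mollify $Df$ at scale $\e$ and to compare the two Bott connections by transgression. Each transverse derivative of the mollified map costs a factor $\e^{-1}$. The nilpotence of $\Ii$ forces a term with $s$ such derivatives to contain at least $2s+1$ small factors. This balance is modelled on the proof of energy conservation for the Euler equations by Constantin, E and Titi \cite{CET}, where the exponent $1/3$ also arises from a cubic term. The form of the endpoint conditions follows \cite{CCFS}.

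\section{Transgression for Bundles of Class $C^1$}

Let $\Aa$ denote the space of continuous forms on $M$ whose distributional exterior derivative is continuous. Mollification in charts shows that $\Aa$ is a graded commutative differential algebra in which Stokes' formula holds. Its degree zero part is $C^1(M)$. By Poincar\'e duality, a closed form in $\Aa$ has a real cohomology class, determined by its integrals against the closed smooth forms $\mu$ with values in the orientation bundle.

If $f$ is $C^1$ and $\beta$ is smooth, approximation of $f$ by smooth maps shows that $f^*\beta\in\Aa$ and $df^*\beta=f^*d\beta$. It also shows that $f^*\beta$ represents $f^*[\beta]$ when $\beta$ is closed. From now on $\Ii$ is the ideal of continuous forms vanishing on the leaves.

A connection on a $C^1$ vector bundle will mean one whose matrices in $C^1$ frames have entries in $\Aa$. This does not depend on the frames, since $k^{-1}dk$ has entries in $\Aa$ for an invertible $C^1$ matrix $k$.

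\begin{defn}
A foliated bundle of class $C^1$ is a $C^1$ vector bundle with distinguished frames over a cover by foliation charts, whose transition matrices are locally functions of the transverse coordinate alone. These frames are called basic. A connection is adapted if, in the basic frames, its matrices and its curvature have entries in $\Ii$. A continuous isomorphism is basic if its matrices in basic frames depend only on the transverse coordinate.
\end{defn}

In all that follows $E_0$ and $E_1$ are such bundles, of rank $N$, with adapted connections $\nabla^0,\nabla^1$, and $u:E_0\to E_1$ is a continuous basic isomorphism. Each $E_i$ also has a reference connection $\widehat\nabla^i$. This is either orthogonal for a $C^1$ metric, or is the flat connection of a $C^1$ framing $s_i$. In the second case $u(s_0)$ is assumed homotopic to $s_1$.

A $C^1$ conjugacy provides these data. We take $E_0=Q$ and $E_1=f^*Q'$, with the coordinate frames as basic frames, pull back the connections of $Q'$ by $f$, and let $u$ be induced by $Df$. The matrices of $u$ are then the $u^a$ of \eqref{e:modulus}. The situation in the second statement of Theorem~\ref{t:3} is another instance.

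For a piecewise smooth path of connections $\nabla_t$ with curvature $F_t$, consider the transgression form
\begin{equation}\label{e:T}
T=\int_0^1\det(I+F_t)\,\tr\bigl((I+F_t)^{-1}\dot\nabla_t\bigr)\,dt .
\end{equation}
The resolvent here is a finite Neumann series. In terms of the polarization of $c_j$, the component of degree $2j-1$ is
\[
T_j=j\int_0^1c_j(\dot\nabla_t,F_t,\dots,F_t)\,dt .
\]
We use two standard facts \cite{B,CS}: one has $dT=c(\nabla_1)-c(\nabla_0)$, and a change of the path with fixed ends changes $T$ by an exact form. Their proofs use only the Leibniz rule and the Bianchi identity, and so are valid in $\Aa$. For the straight path from $\nabla$ to $\nabla'$ we write $T(\nabla,\nabla')$.

The forms which define the secondary classes of $E_i$ are
\[
c_j^i=c_j(\nabla^i)\in\Ii^j,\qquad h_j^i=T_j(\widehat\nabla^i,\nabla^i),
\]
with $h_j^i$ used only for odd $j$ in the metric case. Let $\Delta_i(z)\in\Aa$ be the result of substituting them in a cocycle $z$.

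Let $v:E_0\to E_1$ be a $C^1$ isomorphism homotopic to $u$, and set
\begin{equation}\label{e:tau}
\tau_j=T_j(\nabla^0,v^*\nabla^1),\qquad\text{so that}\quad d\tau_j=c_j^1-c_j^0 .
\end{equation}

\begin{lem}\label{l:eta}
For each generator $h_j$ there is an $\eta_j\in\Aa$ with
\[
h_j^1-h_j^0=\tau_j+d\eta_j .
\]
\end{lem}

\begin{proof}
By independence of the path, $h_j^0+\tau_j-h_j^1$ differs from $T_j(\widehat\nabla^0,v^*\widehat\nabla^1)$ by an exact form. We show that the latter is exact.

There is a $C^1$ automorphism $k$ of $E_0$ such that $vk$ is an isometry, respectively takes $s_0$ to $s_1$, and which is joined to the identity by a smooth path $k_t$ of $C^1$ automorphisms. In the metric case this is polar decomposition. In the framed case it follows from the hypothesis on the framings by approximation.

Along $\nabla_t=(vk_t)^*\widehat\nabla^1$ one has $\dot\nabla_t=\nabla_t(k_t^{-1}\dot k_t)$, so the integrand of \eqref{e:T} is exact by the Bianchi identity. It remains to compare $\widehat\nabla^0$ with $(vk)^*\widehat\nabla^1$. In the framed case they are equal. In the metric case they are orthogonal for the same metric, and $T_j=0$ because $c_j$ vanishes on skew matrices for odd $j$.
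\end{proof}

A cocycle $z$ is a combination of monomials of weight at most $q$. Let $\tilde z$ be the same expression in the untruncated algebra. The cocycle condition reads
\begin{equation}\label{e:dz}
d\tilde z=\sum_{|K|>q}a_{I,K}\,h_Ic_K .
\end{equation}
For $0\le t\le1$ put
\[
h_j^t=(1-t)h_j^0+th_j^1,\qquad c_j^t=(1-t)c_j^0+tc_j^1 .
\]
These forms do not depend on $v$, and $c_j^t\in\Ii^j$.

\begin{prop}\label{p:defect}
For each closed $\mu$ of complementary degree,
\begin{equation}\label{e:defect}
\int_M\bigl(\Delta_1(z)-\Delta_0(z)\bigr)\,\mu
=\sum_{I,K}\sum_{j\in K}\pm\,a_{I,K}\int_0^1dt\int_M\tau_j\;h_I^t\,c^t_{K\setminus j}\,\mu ,
\end{equation}
where $j$ runs over the entries of $K$ with multiplicity.
\end{prop}

\begin{proof}
Define an algebra homomorphism $\Phi$ from the untruncated algebra to $\Aa[t,dt]$ by
\[
\Phi(h_j)=h_j^t+dt\,\eta_j,\qquad\Phi(c_j)=c_j^t+dt\,\tau_j .
\]
By \eqref{e:tau} and Lemma~\ref{l:eta}, $\Phi$ commutes with $d$. Write $\Phi(\tilde z)=A(t)+dt\,B(t)$, and let $R(t)$ be the coefficient of $dt$ in $\Phi(d\tilde z)$. Then $\dot A-dB=R$, and hence
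\[
\Delta_1(z)-\Delta_0(z)=d\int_0^1B\,dt+\int_0^1R\,dt .
\]
Now expand $R$ using \eqref{e:dz}. A term containing some $\eta_i$ also contains $c_K^t\in\Ii^{|K|}=0$. The other terms are those listed in \eqref{e:defect}.
\end{proof}

The left side of \eqref{e:defect} is independent of $v$. It therefore suffices to choose $v=u_\e$ so that the right side tends to zero along a sequence of values of $\e$.

\section{Regularization of a Basic Isomorphism}

Fix the charts $U_a$, carrying basic frames for both bundles, and the partition of unity $\phi_a$. Let $u^a(x)$ be the matrix of $u$ over $U_a$, and define $\omega_m$ by \eqref{e:modulus}. Constants $C$ do not depend on $\e$, which is assumed small.

Choose a smooth metric $g$ on $Q$ for which the maps \eqref{e:rank} have rank at most $\rho=\rho(\Ff)$. In the chart $U_a$ it gives a quadratic form $g_p^a$ on $\Rf^q$ at each point $p$. After multiplying $g$ by a constant, we may suppose that $g^a_p(\xi)\ge|\xi|^2$ near $\supp\phi_a$. Let $\psi\ge0$ be a smooth function on $\Rf$, vanishing on $[1,\infty)$, with $\int_{\Rf^q}\psi(|\xi|^2)\,d\xi=1$. For $p$ near $\supp\phi_a$, with transverse coordinate $x$, set
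\begin{equation}\label{e:moll}
u^a_\e(p)=\int\kappa^a(p,\xi)\,u^a(x+\e\xi)\,d\xi,\qquad
\kappa^a(p,\xi)=\psi\bigl(g_p^a(\xi)\bigr)\sqrt{\det g_p^a}\,.
\end{equation}
This is a smooth matrix function of $p$, which we regard as a homomorphism $E_0\to E_1$ by means of the basic frames. Define
\[
u_\e=\sum_a\phi_a\,u_\e^a .
\]

The size of the errors is measured by the function
\[
D(p)=\e+\sum_{a:\,p\in\supp\phi_a}\ \int_{|\xi|\le1}|u^a(x+\e\xi)-u^a(x)|\,d\xi .
\]
Since $u$ is continuous, $D\to0$ uniformly as $\e\to0$. By Minkowski's inequality
\begin{equation}\label{e:Dnorm}
\|D\|_{L^m(M)}\le C\bigl(\e+\omega_m(\e)\bigr).
\end{equation}
Since $\int\kappa^a\,d\xi=1$, we have $|u_\e^a-u|\le CD$ on $\supp\phi_a$. So $u_\e$ is a $C^1$ isomorphism homotopic to $u$, with uniformly bounded inverse. From now on we take $v=u_\e$ in \eqref{e:tau}, and put
\[
\vt=u_\e^*\nabla^1-\nabla^0=u_\e^{-1}\,\nabla u_\e ,
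\]
where $\nabla$ is the induced connection on $\operatorname{Hom}(E_0,E_1)$. Fix a smooth complement to $T\Ff$ in $TM$. It gives a splitting $\vt=\vt'+\vt''$, in which $\vt'$ vanishes on the complement and $\vt''$ has entries in $\Ii$.

\begin{lem}\label{l:theta}
One has, pointwise on $M$,
\[
|\vt'|\le CD,\qquad|\vt''|\le CD/\e .
\]
\end{lem}

\begin{proof}
Because $\sum_ad\phi_a=0$,
\begin{equation}\label{e:nablau}
\nabla u_\e=\sum_ad\phi_a\,(u_\e^a-u)+\sum_a\phi_a\,\nabla u_\e^a .
\end{equation}
The first sum is $O(D)$. For $X\in T_p\Ff$ the connection matrices vanish on $X$, and $Xx=0$. Since $\int X\kappa^a\,d\xi=0$, this gives
\begin{equation}\label{e:leafwise}
\nabla_Xu_\e^a=\int(X\kappa^a)(p,\xi)\,\bigl(u^a(x+\e\xi)-u^a(x)\bigr)\,d\xi ,
\end{equation}
which is $O(D|X|)$.

For an arbitrary direction, substitute $x'=x+\e\xi$ in \eqref{e:moll} before differentiating. The differentiated kernel has integral zero, is supported in $|x'-x|\le\e$, and is $O(\e^{-q-1})$. Hence $|du_\e^a|\le CD/\e$. The connection terms are bounded, and $1\le D/\e$.
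\end{proof}

Let $F$ and $F'$ be the curvatures of $\nabla^0$ and $u_\e^*\nabla^1$. The form $F'$ is the conjugate by $u_\e$ of the curvature of $\nabla^1$. So both $F$ and $F'$ are bounded uniformly in $\e$ and have entries in $\Ii$. They are related by
\begin{equation}\label{e:curv}
F'-F=\nabla^0\vt+\vt^2 .
\end{equation}

\begin{prop}\label{p:count}
Let $\nu\in\Ii^w$ be a bounded form, and let $\s\ge0$ be an integer with $w+j\ge q+1+\s$. In a basic frame, $\tau_j\nu$ is a sum of a bounded number of products. Each product contains
\begin{enumerate}
\item $s$ entries of $\vt''$, for some $s$ with $0\le s\le q-w$;
\item at least $s+2\s+1$ entries of $\vt'$;
\end{enumerate}
and its other factors are bounded uniformly in $\e$. In particular,
\begin{equation}\label{e:main}
|\tau_j\nu|\le C\sum_{s=0}^{q-w}\e^{-s}D^{2s+2\s+1}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{e:curv}, the curvature of $\nabla^0+t\vt$ is
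\[
F_t=(1-t)F+tF'-t(1-t)\vt^2 .
\]
No derivative of $\vt$ occurs in this expression. It follows that $\tau_j$ is a universal linear combination of products of $2l+1$ entries of $\vt$ with $j-1-l$ entries of $F$ or $F'$, where $0\le l\le j-1$.

Substitute $\vt=\vt'+\vt''$, and multiply by $\nu$. A product with $s$ entries of $\vt''$ lies in $\Ii^{s+(j-1-l)+w}$, and so vanishes unless
\[
s+(j-1-l)+w\le q .
\]
This inequality gives $s\le q-w$ and $l\ge s+\s$. The number of entries of $\vt'$ is then $2l+1-s\ge s+2\s+1$. The estimate \eqref{e:main} follows from Lemma~\ref{l:theta}, as $D$ is bounded.
\end{proof}

\section{H\"older and Sobolev Conjugacies}

We now prove Theorem~\ref{t:1} and Corollary~\ref{c:1}. Both parts of the theorem come from the following statement.

\begin{prop}\label{p:criterion}
Let $z$ be a cocycle and let $r,\s\ge0$ be integers. Suppose that for each $K$ occurring in \eqref{e:dz}, and each $j\in K$,
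\begin{equation}\label{e:type}
|K|\ge q+1+\s,\qquad|K|-j\ge q-r .
\end{equation}
Put $m=2r+2\s+1$. If $\liminf_{\e\to0+}\e^{-r}\omega_m(\e)^m=0$, then $\Delta_0(z)$ and $\Delta_1(z)$ are cohomologous.
\end{prop}

\begin{proof}
Apply Proposition~\ref{p:count} to each term of \eqref{e:defect}, with $\nu=h_I^tc^t_{K\setminus j}\,\mu$ and $w=|K|-j$. The right side of \eqref{e:defect} is then bounded by
\[
C\sum_{s=0}^r\e^{-s}\int_MD^{n},\qquad n=2s+2\s+1\le m .
\]
By H\"older's inequality,
\[
\e^{-s}\int_MD^n\le C\,\bigl(\e^{-r}\|D\|_{L^m}^m\bigr)^{n/m}\,\e^{(rn-sm)/m} .
\]
Here $rn-sm=(r-s)(2\s+1)\ge0$. By \eqref{e:Dnorm} and the hypothesis, $\e^{-r}\|D\|_{L^m}^m\to0$ along a sequence $\e\to0$, since $m>r$. So the left side of \eqref{e:defect} vanishes for every closed $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
For a conjugacy $N=q$, so $j\le q$ and $|K|-j\ge1$. Every cocycle therefore satisfies \eqref{e:type} with $\s=0$ and $r=q-1$. Then $m=2q-1$, and we obtain the first statement.

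For $z=h_Ic_J$, each $K$ in \eqref{e:dz} is obtained by adjoining to $J$ an element $i$ of $I$. Thus $|K|\ge i_1+|J|=q+1+\s$, with $\s=\s(z)$. If $j$ is the adjoined entry, then
\[
q-(|K|-j)=q-|J|=i_1-1-\s .
\]
If $j$ is an entry of $J$, then $q-(|K|-j)\le j-1-\s$. Hence \eqref{e:type} holds with $r=k-1-\s$, and $m=2k-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:1}]
If $f$ is $C^{1+\alpha}$ then $\omega_m(\e)=O(\e^\alpha)$ for every $m$, so \eqref{e:all} holds when $(2q-1)\alpha>q-1$. If $f$ is $C^1$ and $W^{2,q-1}$, then $\omega_\infty(\e)\to0$ and $\omega_{q-1}(\e)=O(\e)$. Hence
\[
\omega_{2q-1}(\e)^{2q-1}\le\omega_\infty(\e)^q\,\omega_{q-1}(\e)^{q-1}=o(\e^{q-1}).
\]
Finally, if $|J|=q$ and no entry of $J$ exceeds $i_1$, then $k=i_1$ and $\s=i_1-1$. In that case \eqref{e:one} asks only that $\omega_{2k-1}(\e)\to0$, which follows from the continuity of $u$.
\end{proof}

\section{Residual Classes}

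For residual classes one can replace $\tau_j$ by a transgression which is linear in $\vt$, at the price of a quadratic remainder. This yields Theorem~\ref{t:2}.

\begin{lem}\label{l:quadratic}
Let $P$ be an invariant polynomial of degree $q$. Then
\[
P(F')-P(F)=d\beta+\gamma ,
\]
where $\beta\in\Aa$ is linear in $\vt$, $\gamma$ is quadratic in $\vt$, and every term of either form contains $q-1$ entries of $F$ or $F'$. No other factors occur.
\end{lem}

\begin{proof}
Write $P$ also for the polarization, and let exponents denote repeated arguments. Then
\[
P(F')-P(F)=\sum_{a+b=q-1}P(F'-F,\,F'^{\,a},F^b).
\]
The Bianchi identities are $\nabla^0F=0$ and $\nabla^0F'=-[\vt,F']$. They give
\[
dP(\vt,F'^{\,a},F^b)=P(\nabla^0\vt,F'^{\,a},F^b)+aP(\vt,[\vt,F'],F'^{\,a-1},F^b).
\]
Substitute \eqref{e:curv} in the first formula and take $\beta=\sum_{a+b=q-1}P(\vt,F'^{\,a},F^b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
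Let $|J|=q$ and let $\mu$ be closed. We first show that
\begin{equation}\label{e:step1}
\int_Mh_I^1\,c_J^1\,\mu=\int_Mh_I^0\,c_J^1\,\mu .
\end{equation}
Change one factor $h_i$ at a time. The product $\nu$ of all the other factors lies in $\Ii^q$ and is independent of $\e$. It is closed, because $\Ii^{q+1}=0$. By Lemma~\ref{l:eta} the change in the integral is $\pm\int_M\tau_i\nu$. By \eqref{e:main}, with $w=q$ and $\s=0$, this is $O(\sup D)$. Letting $\e\to0$ proves \eqref{e:step1}.

Next put $\nu=h_I^0\mu$, so that $d\nu\in\Ii$, and apply Lemma~\ref{l:quadratic} with $P=c_J$. Then
\[
\int_M(c_J^1-c_J^0)\,\nu=\int_M\beta\,d\nu+\int_M\gamma\,\nu .
\]
In $\beta\,d\nu$ the factors other than $\vt$ already lie in $\Ii^q$, so only $\vt'$ contributes. In $\gamma$ at most one of the two factors $\vt$ can be $\vt''$. By Lemma~\ref{l:theta} and \eqref{e:Dnorm}, the right side is bounded by
\[
C\sup D+C\e^{-1}\bigl(\e+\omega_2(\e)\bigr)^2 .
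\]
This tends to zero along a sequence, which proves the first statement.

If $u$ is continuous and of bounded variation, then $\omega_2^2\le\omega_\infty\,\omega_1=o(\e)$. If $u\in H^{1/2}$ locally, then $\omega_2^2=o(\e)$ by Plancherel's theorem and dominated convergence, applied to a cut-off of each $u^a$.
\end{proof}

\section{Transversely Conformal Foliations}

So far the metric $g$ in \eqref{e:moll} has played no role. Its purpose is to make the local mollifications agree to order $\e$, however rough $u$ may be. The leafwise derivative of $u_\e$ then comes, up to $O(\e)$, from the variation of $g$ alone.

\begin{lem}\label{l:overlap}
On $\supp\phi_a\cap\supp\phi_b$ one has $|u_\e^a-u_\e^b|\le C\e$, as homomorphisms from $E_0$ to $E_1$.
\end{lem}

\begin{proof}
Near a point $p$ of the intersection, let $\chi$ be the smooth change of transverse coordinate from $U_a$ to $U_b$. Let $A_0,A_1$ be the $C^1$ transition matrices of the two bundles, so that
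\[
u^b(\chi(x'))=A_1(x')\,u^a(x')\,A_0(x')^{-1}
\]
for $x'$ near $x=x(p)$. With $L=D\chi(x)$ one has $g^b_p(L\xi)=g^a_p(\xi)$, and hence
\[
\kappa^b(p,L\xi)\,|\det L|=\kappa^a(p,\xi).
\]
In the integral for $u_\e^b(p)$, with integration variable $\zeta$, substitute $\chi(x)+\e\zeta=\chi(x+\e\xi)$. Then $\xi$ ranges over a bounded set, on which
\[
\zeta=L\xi+O(\e),\qquad d\zeta=\bigl(|\det L|+O(\e)\bigr)\,d\xi,\qquad A_i(x+\e\xi)=A_i(x)+O(\e).
\]
Since $\kappa^b$ is smooth and $u$ is bounded,
\[
u_\e^b(p)=A_1(x)\,u_\e^a(p)\,A_0(x)^{-1}+O(\e).
\]
The estimate is uniform in $p$ by compactness.
\end{proof}

\begin{prop}\label{p:rank}
At each point of $M$ there are covectors $\lambda_1,\dots,\lambda_\rho$ of norm at most $C$ such that
\begin{equation}\label{e:split}
\vt'=\sum_{i=1}^\rho\lambda_i\otimes B_i+R,\qquad|B_i|\le CD,\quad|R|\le C\e .
\end{equation}
\end{prop}

\begin{proof}
In the first sum of \eqref{e:nablau} we may replace $u$ by $u_\e^b$, for any $b$ with $p\in\supp\phi_b$. By Lemma~\ref{l:overlap} that sum is $O(\e)$, and it supplies the term $R$.

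For $X\in T_p\Ff$, the matrix of $\nabla_Xg$ in the chart $U_a$ is $Xg^a$. Thus $X\kappa^a$, and with it \eqref{e:leafwise}, vanishes for all $a$ when $X$ lies in the kernel of \eqref{e:rank}. The second sum in \eqref{e:nablau}, restricted to $T_p\Ff$, is therefore $O(D)$ and vanishes on a subspace of codimension at most $\rho$. Expand it in an orthonormal basis of the annihilator of that subspace, and multiply by $u_\e^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:3}]
Suppose that every $K$ in \eqref{e:dz} has $|K|\ge q+1+\s$, where $2\s+1\ge\rho$. This holds for a monomial cocycle as in the theorem, with $\s=\s(z)$. When $\rho\le1$ it holds for every cocycle, with $\s=0$.

Consider one of the products in Proposition~\ref{p:count}, arising from a term of \eqref{e:defect}. It has $s$ entries of $\vt''$ and at least $s+2\s+1$ entries of $\vt'$. Substitute \eqref{e:split} for the latter. An exterior product of more than $\rho$ of the $\lambda_i$ is zero. So in each non-zero term at least $s+2\s+1-\rho\ge s$ of these entries come from $R$. Besides $s$ such entries there is at least one further entry of $\vt'$, and both of its parts are $O(D)$ because $\e\le D$. The product is consequently bounded by
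\[
C\,(D/\e)^s\,\e^s\,D\le CD .
\]
Since $D\to0$ uniformly, the right side of \eqref{e:defect} tends to zero. Hence $\Delta_0(z)$ and $\Delta_1(z)$ are cohomologous. Both statements of the theorem are instances of the setting of Section~2, and so the proof is complete.
\end{proof}

\end{document}
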